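# Positive sharing under abstractions: termination equivalence and the price of usefulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Wu translated the value substitution calculus (VSC) into the positive λ-calculus. For reduction outside abstractions, they proved termination equivalence and a simulation that preserves the number of multiplicative steps. We treat unrestricted reduction. The same translation preserves and reflects both weak and strong normalization, and it preserves normal forms up to sharing. If the VSC can normalize a term with $k$ multiplicative steps, then one fixed positive strategy needs at most $2^k-1$, and this bound is attained. An almost exponential loss is unavoidable: on some terms, every positive normalization needs $2^{\Omega(k/\log k)}$ steps.

## 1. Previous results and what is new

The VSC [3] may copy an abstraction to any occurrence of a variable. Wu's positive λ-calculus [2] copies abstractions only into function position, so it performs only *directly useful* substitutions. The best previous results known to me are the following.

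* Accattoli and Wu [1] define a translation $[\![\cdot]\!]$ from the VSC to the positive calculus and study **open** reduction, which never enters an abstraction. They prove that $t$ has an infinite reduction if and only if $[\![t]\!]$ does, and likewise for having a normal form. They also simulate core VSC reductions with the same number of multiplicative steps.
* Later work gives an efficient positive machine [4], and termination equivalence and exact step counts for useful call-by-value [5]. Both concern open reduction.
* Under abstractions, the VSC has a distinguished *external* strategy. It is normalizing, and multi types characterize its termination [7]. A machine with useful sharing implements it in time bilinear in the initial size and the number of external multiplicative steps [6].

The development in [1] uses the postponement of non-useful steps and the diamond property. Both fail under abstractions, where different copies of an abstraction can be reduced differently. Weak and strong normalization also separate, as $z[f\gets\lambda x.\Omega]$ shows.

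We prove three new results for **unrestricted** reduction.

* Theorem A removes the restriction to open reduction from both halves of the termination equivalence, and identifies the results.
* Theorem B compares one positive strategy with *every* normalizing VSC reduction. Its bound is sharp and independent of the size of the term.
* Theorem C shows that the step preservation of [1] has no counterpart with polynomial overhead. Under abstractions, non-useful substitutions can give an almost exponential speed-up.

## 2. The calculi and the theorems

Bound variables are chosen distinct and fresh throughout.

### The VSC

Terms, values and substitution contexts are

$$t,u,s::=x\mid\lambda x.t\mid tu\mid t[x\gets u],\qquad v::=x\mid\lambda x.t,\qquad L::=\langle\cdot\rangle\mid L[x\gets u].$$

An *answer* is a term $L\langle\lambda x.t\rangle$. The rules are those of [1], except that they apply anywhere and $C$ is an arbitrary context:

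$$\begin{array}{lll}
(m)& L\langle\lambda x.t\rangle u\to L\langle t[x\gets u]\rangle\\
(e)& C\langle x\rangle[x\gets L\langle v\rangle]\to L\langle C\langle v\rangle[x\gets v]\rangle\\
(gc)& t[x\gets L\langle v\rangle]\to L\langle t\rangle&\text{if }x\notin\mathrm{fv}(t).
\end{array}$$

The $m$-steps are the *multiplicative* steps. Steps $e$ and $gc$ implement *full substitution*, $t[x\gets L\langle v\rangle]\to^*L\langle t\{x\gets v\}\rangle$.

Following [6], rigid terms $r$, external contexts $X$ and rigid contexts $R$ are

$$\begin{aligned}
r&::=x\mid rt\mid r[x\gets r'],\\
X&::=\langle\cdot\rangle\mid\lambda x.X\mid t[x\gets R]\mid X[x\gets r]\mid R,\\
R&::=rX\mid Rt\mid R[x\gets r]\mid r[x\gets R].
\end{aligned}$$

A context $O$ is *open* if its hole is under no abstraction. An $m$-step is *external* if it takes place in a context $X\langle O\rangle$.

### The positive calculus

Positive terms, in the explicit version of [1], are

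$$p,q::=x\mid p[x\gets yz]\mid p[x\gets(\lambda y.q)z]\mid p[x\gets\lambda y.q].$$

The three kinds of binding are a *call* (with *result* $x$, *operator* $y$ and *argument* $z$), an *opened call*, and a *definition*. Every positive term is uniquely $E\langle x\rangle$ for a list of bindings $E$, and $x$ is its *head*. The following rules apply anywhere:

$$\begin{array}{lll}
(m_+)& p[x\gets(\lambda y.E\langle x'\rangle)z]\to E\langle p\{x\gets x'\}\rangle\{y\gets z\}\\
(e_+)& C\langle p[x\gets yz]\rangle[y\gets\lambda w.q]\to C\langle p[x\gets(\lambda w.q)z]\rangle[y\gets\lambda w.q]\\
(gc_+)& p[x\gets\lambda y.q]\to p&\text{if }x\notin\mathrm{fv}(p).
\end{array}$$

We say that $e_+$ *opens* a call and that $m_+$ *fires* it.

A positive term is *quiet* if it has no $m_+$- or $e_+$-redex. The *unfolding* of a quiet term substitutes its definitions:

$$x{\downarrow}=x,\qquad (p[x\gets yz]){\downarrow}=p{\downarrow}[x\gets yz],\qquad (p[x\gets\lambda y.q]){\downarrow}=p{\downarrow}\{x\gets\lambda y.q{\downarrow}\}.$$

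### The translation

The translation of [1] can be written as follows, where $[\![u]\!]=E'\langle z\rangle$:

$$\begin{array}{ll}
[\![x]\!]=x,\qquad [\![\lambda x.t]\!]=f[f\gets\lambda x.[\![t]\!]],\\
[\![t[x\gets u]]\!]=E'\langle[\![t]\!]\{x\gets z\}\rangle,\\
[\![tu]\!]=E\langle E'\langle w[w\gets yz]\rangle\rangle&\text{if $t$ is not an answer and }[\![t]\!]=E\langle y\rangle,\\
[\![tu]\!]=E\langle E'\langle w[w\gets(\lambda x.q)z]\rangle\rangle&\text{if $t$ is an answer and }[\![t]\!]=E\langle f[f\gets\lambda x.q]\rangle.
\end{array}$$

By induction, the translation of an answer always has the shape required in the last line.

### The outermost strategy

For a set $D$ of variables, a positive term is *$D$-normal* if it is normal and has no call with operator in $D$. The strategy starts at the root with $D=\emptyset$. On a term $p[x\gets\ldots]$ that is not $D$-normal, it inspects the displayed binding and applies the first suitable clause.

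1. If it is an opened call, fire it. If it is a call with operator in $D$, open it.
2. If it is any other call, continue in $p$ with $D$.
3. If it is a definition and $p$ is not $(D\cup\{x\})$-normal, continue in $p$ with $D\cup\{x\}$.
4. Otherwise it is a definition $[x\gets\lambda y.q]$. Collect it if $x\notin\mathrm{fv}(p)$. If $x\in\mathrm{fv}(p)$, continue in $q$ with $D$.

Whenever the search continues, the subterm is not normal relative to the new set. So a step is selected in every non-normal term. This order of traversal is modelled on the machine of [6].

Let $\mathrm{out}(t)\in\mathbb N\cup\{\infty\}$ be the number of $m_+$-steps in the run from $[\![t]\!]$.

### The theorems

**Theorem A.** Let $t$ be a VSC term.

1. $t$ has an infinite reduction if and only if $[\![t]\!]$ has an infinite positive reduction.
2. $t$ has a normal form if and only if $[\![t]\!]$ has a positive normal form, if and only if the outermost strategy terminates on $[\![t]\!]$.
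3. If $s$ is a normal form of $t$ and $p$ is a positive normal form of $[\![t]\!]$, then $[\![s]\!]$ is quiet and $p{\downarrow}=[\![s]\!]{\downarrow}$.

**Theorem B.** If $t$ reduces to normal form with $a$ external and $b$ non-external $m$-steps, then

$$\mathrm{out}(t)\le(a+1)2^b-1.$$

For all $a,b\ge0$, some term attains this bound. The length of the run and the size of every term in it are $O((\mathrm{out}(t)+1)\,|t|)$.

**Theorem C.** For every $r\ge2$ there is a term $t_r$ that reduces to normal form with $O(r\log r)$ $m$-steps, while every positive reduction of $[\![t_r]\!]$ to normal form has at least $2^{r-1}$ $m_+$-steps.

Let $F(k)$ be the worst case, over terms that the VSC can normalize with at most $k$ $m$-steps, of the least number of $m_+$-steps needed to normalize their translations. Since $a+1\le2^a$, Theorems B and C give

$$2^{\Omega(k/\log k)}\le F(k)\le2^k-1.$$

I do not know whether the logarithm can be removed.

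## 3. Syntactic preliminaries

Let $\equiv$ be the least congruence on VSC terms containing the following equations, where no variable is captured or escapes its scope:

$$\begin{array}{ll}
(1)\ \ t[x\gets y]\equiv t\{x\gets y\}&(2)\ \ t[x\gets u[y\gets s]]\equiv t[x\gets u][y\gets s]\\
(3)\ \ (t[y\gets s])\,u\equiv(tu)[y\gets s]&(4)\ \ v\,(u[y\gets s])\equiv(vu)[y\gets s]\\
(5)\ \ x[x\gets t]\equiv t.
\end{array}$$

**Lemma 1.**

1. $t\equiv[\![t]\!]$.
2. An $e_+$-step is an $e$-step on an occurrence in function position, and a $gc_+$-step is a $gc$-step. An $m_+$-step is an $m$-step followed by $e$- and $gc$-steps that stay in one $\equiv$-class.
3. If $s$ has no $m$- or $e$-redex, then $[\![s]\!]$ is quiet.

*Proof.* (1) Induct on $t$. For an abstraction use equation (5). For an explicit substitution use (2) and then (1). For an application, move $E$ and $E'$ outwards by (3) and (4), and name the result by (5). In the answer case, first replace $f[f\gets\lambda x.q]$ by $\lambda x.q$.

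(2) The first two claims are immediate. For the third, which is essentially observed in [1, 2],

$$p[x\gets(\lambda y.E\langle x'\rangle)z]\to_m p[x\gets E\langle x'\rangle[y\gets z]].$$

Fully substituting the variables $x'$ and then $z$ gives the $m_+$-reduct. These steps preserve $\equiv$ by equations (1) and (2).

(3) Induct on $s$, proving also that if the head of $[\![s]\!]$ is bound by a definition, then $s$ is an answer. Values are immediate. If $s=tu$, then $t$ is not an answer, so the operator of the new call is not defined. The head is the result of that call.

If $s=t[x\gets u]$, a new redex or a new defined head can arise only if the head of $[\![u]\!]$ is defined and $x\in\mathrm{fv}([\![t]\!])\subseteq\mathrm{fv}(t)$. Then $u$ is an answer and $s$ is an $e$-redex, a contradiction. ∎

**Lemma 2.** There is no infinite sequence of $e$- and $gc$-steps.

*Proof.* For a map $\rho$ from variables to positive integers, put

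$$\mu_\rho(x)=\rho(x),\qquad \mu_\rho(\lambda x.t)=\mu_{\rho[x\mapsto1]}(t),\qquad \mu_\rho(tu)=\mu_\rho(t)+\mu_\rho(u),$$

$$\mu_\rho(t[x\gets u])=\mu_{\rho[x\mapsto\mu_\rho(u)+1]}(t)+\mu_\rho(u).$$

This measure is monotone in $\rho$ and strictly monotone in subterms, so it suffices to treat root steps.

Given $L$ and $\rho$, there are $c\ge0$ and $\rho'$ such that $\mu_\rho(L\langle s\rangle)=\mu_{\rho'}(s)+c$ for all $s$. Here $\rho'$ differs from $\rho$ only on variables bound by $L$. Let $d=\mu_{\rho'}(v)\ge1$. A $gc$-step lowers the measure by $d$. An $e$-step changes it from

$$\mu_{\rho'[x\mapsto d+c+1]}(C\langle x\rangle)+d+c\quad\text{to}\quad\mu_{\rho'[x\mapsto d+1]}(C\langle v\rangle)+d+c,$$

which is smaller because $v$ has measure $d<d+1$. ∎

In particular, the outermost strategy terminates on $[\![t]\!]$ exactly when $\mathrm{out}(t)<\infty$.

### A continuation-passing translation

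We use a variant of Plotkin's colon translation [10] that retains erasable arguments, in the manner of Nederpelt and Klop. For pure λ-terms, write $W;P$ for $(\lambda d.P)W$ with $d$ fresh. Define a pure λ-term $T(t,a.P)$, with $a$ bound in $P$, by

$$\begin{aligned}
T(v,a.P)&=P\{a\gets v^*\},\quad\text{where }x^*=x,\quad(\lambda x.t)^*=\lambda x.\lambda k.(x;T(t,b.kb)),\\
T(tu,a.P)&=T(t,f.T(u,b.\,f\,b\,(\lambda a.P))),\\
T(t[x\gets u],a.P)&=T(u,x.(x;T(t,a.P))).
\end{aligned}$$

The variable $k$ is reserved. Put $t^\bullet=T(t,a.ka)$. Direct inductions give three facts.

* **(T1)** There are a context $A$ and a term $V$, depending only on $t$, such that $T(t,a.P)=A\langle P\{a\gets V\}\rangle$ for all $P$. So β-steps in $P$ give β-steps in $T(t,a.P)$, and the free variables of $P$ other than $a$ survive.
* **(T2)** $T(t,a.P)\{x\gets v^*\}=T(t\{x\gets v\},a.P\{x\gets v^*\})$. If $x\notin\mathrm{fv}(t)$, any substitution for $x$ acts only on $P$.
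* **(T3)** $T(L\langle t\rangle,a.P)=L^\flat(T(t,a.P))$, where $\langle\cdot\rangle^\flat(Q)=Q$ and $(L[x\gets u])^\flat(Q)=T(u,x.(x;L^\flat(Q)))$.

**Lemma 3.** If $t\to_et'$, then $t^\bullet=t'^\bullet$. If $t\to_mt'$ or $t\to_{gc}t'$, then $t^\bullet\to_\beta^+t'^\bullet$. If $t\equiv t'$, then $t^\bullet=_\beta t'^\bullet$.

*Proof.* We prove the statements for $T(\cdot,a.P)$, for every $P$ with $a\in\mathrm{fv}(P)$. By (T1), every continuation in the defining clauses then contains its own bound variable, and the statements are stable under contexts. It remains to check the root cases.

For $m$,

$$\begin{aligned}
T(L\langle\lambda x.t\rangle u,a.P)&=L^\flat\big(T(u,b.\,(\lambda x.t)^*\,b\,(\lambda a.P))\big)\\
&\to_\beta^3L^\flat\big(T(u,x.(x;T(t,a.P)))\big)=T(L\langle t[x\gets u]\rangle,a.P).
\end{aligned}$$

For the other two rules, use

$$T(s[x\gets L\langle v\rangle],a.P)=L^\flat\big(v^*;T(s\{x\gets v\},a.P)\big)=T(L\langle s[x\gets v]\rangle,a.P).$$

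An $e$-step does not change $s\{x\gets v\}$. A $gc$-step contracts the displayed "$;$".

The two sides of equations (2), (3) and (4) have equal translations. In equations (1) and (5), they differ by the contraction of one "$;$". ∎

**Lemma 4.** If $p$ and $q$ are quiet and $p^\bullet=_\beta q^\bullet$, then $p{\downarrow}=q{\downarrow}$.

*Proof.* A quiet term has no defined variable in operator position. Its unfolding therefore belongs to the grammar

$$U::=V\mid U[x\gets yV],\qquad V::=x\mid\lambda x.U.$$

Contracting every "$;$" in $U^\bullet$ gives the term $U^\sharp$ defined by

$$V^\sharp=kV^\circ,\qquad(U[x\gets yV])^\sharp=y\,V^\circ(\lambda x.U^\sharp),\qquad x^\circ=x,\qquad(\lambda x.U)^\circ=\lambda x.\lambda k.U^\sharp.$$

This term is β-normal and determines $U$. Since $p$ reduces to $p{\downarrow}$ in the VSC, Lemma 3 shows that $(p{\downarrow})^\sharp$ is the β-normal form of $p^\bullet$. The same holds for $q$, and the Church–Rosser theorem concludes. ∎

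## 4. Two type systems

We adapt Ehrhard's multi types [8], with a restriction related to the shrinking types of [7]. Comparing calculi through a common type system follows Kesner [9]. The device needed for sharing is an idempotent marker $\star$ among non-idempotent arrows. Every call of an abstraction is paid for, but its appearances in the output are paid for only once.

A *type* is a finite formal sum

$$M=\sum_i(M_i\to N_i)+c\star .$$

The arrows form a multiset, and $0$ is the empty sum. There are two systems.

* In system $\mathcal N$, we allow any $c\in\mathbb N$.
* In system $\mathcal B$, we require $c\in\{0,1\}$ and set $\star+\star=\star$.

Write $M\le N$ if $N=M+M'$ for some $M'$. A type is *neutral* if each of its arrows has the form $\star\to N$ with $N$ neutral. Neutral types are closed under sums and downward closed.

An environment maps variables to types, almost all $0$. Sums, order and neutrality of environments are pointwise. The rules are

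$$\frac{}{x:M\vdash x:M}\qquad\qquad
\frac{\Gamma\vdash t:M\to N\qquad\Delta\vdash u:M\qquad N'\le N}{\Gamma+\Delta\vdash tu:N'}$$

$$\frac{\Gamma\vdash t:N\qquad\Delta\vdash u:M\qquad\Gamma(x)\le M}{(\Gamma\setminus x)+\Delta\vdash t[x\gets u]:N}$$

$$\frac{\big(\Gamma_i\vdash t:N_i,\ \ \Gamma_i(x)\le M_i\big)_{i}\qquad\big(\Delta_j\vdash t:\star,\ \ \Delta_j(x)\text{ neutral}\big)_{1\le j\le c}}{\sum_i(\Gamma_i\setminus x)+\sum_j(\Delta_j\setminus x)\vdash\lambda x.t:M}$$

In the last rule, $M\le\sum_i(M_i\to N_i)+c\star$. Its two families of premises are the *call premises* and the *display premises*. In $\mathcal B$ it has at most one display premise. Note that $\Gamma(x)$ is always the sum of the types in the axioms for $x$.

The *weight* $w(\pi)$ of a derivation is its total number of call premises. A derivation is

* *proper* if its type is $\star$ and its environment is neutral;
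* *total* if every abstraction rule in it has at least one premise;
* *lean* if every substitution rule has $\Gamma(x)=M$ and every abstraction rule concludes its full sum.

For a derivation $\pi$ of $C\langle s\rangle$, let $\#_C(\pi)$ be the number of subderivations typing the displayed occurrence of $s$.

We say that $\pi'$ *matches* $\pi$ if it has the same type and a smaller or equal environment. The subjects may differ. All side conditions are downward closed in environments. Hence replacing a subderivation by a matching one, consistently at a given position, yields a matching derivation. A derivation matching a proper one is proper.

The lemmas of this section hold in both systems.

**Lemma 5.** Let $\pi$ derive $\Gamma\vdash t:M$, and let $M'\le M$.

1. There is a derivation of $t:M'$ with environment at most $\Gamma$ and the same weight, which is total if $\pi$ is.
2. There is a lean derivation of $t:M'$ with environment at most $\Gamma$ and no greater weight.

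*Proof.* (1) Follow left premises of substitution rules to the first other rule, and lower its concluding type.

(2) Induct on $t$. At an abstraction, keep exactly the premises needed for $M'$. At a substitution, treat the left premise first, obtaining an environment $\Gamma'$. Then treat the right premise with target type $\Gamma'(x)$. The other cases are immediate. ∎

**Lemma 6.** If $t\equiv t'$, every derivation of $t$ is matched by one of $t'$ with no greater weight. Totality is preserved.

*Proof.* By replacement it suffices to check the five equations in both directions.

For (1), rename the axioms for $x$ into axioms for $y$. Conversely, rename back those that come from occurrences of $x$, and type the substituted $y$ with the sum of their types. Equations (2)–(4) rearrange the same premises. For (5), use Lemma 5(1) in one direction and add an axiom in the other. ∎

**Lemma 7.** Let $t\to t'$ be a VSC step in the context $C$.

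1. *Expansion.* Every derivation $\pi'$ of $t'$ is matched by a derivation of $t$. Its weight is at most $w(\pi')+\#_C(\pi')$ for an $m$-step, and at most $w(\pi')$ otherwise. For $m$- and $e$-steps, totality is preserved.
2. *Reduction.* Every derivation $\pi$ of $t$ is matched by a derivation of $t'$. Its weight is at most $w(\pi)-\#_C(\pi)$ for an $m$-step, and at most $w(\pi)$ otherwise. In $\mathcal B$, this is asserted for an $e$-step only when the replaced occurrence is in function position.

*Proof.* We transform each subderivation at the hole of $C$ separately. By Lemma 6 and equations (2) and (3), we may assume that the list $L$ in the rule is empty.

*Rule $m$.* From a derivation of $s[x\gets u]$, make the left premise the only call premise of $\lambda x.s$, and apply it to $u$. The weight rises by one.

Conversely, in a derivation of $(\lambda x.s)u$, the arrow of the abstraction comes from a call premise. Combine that premise with the derivation of $u$, and lower the type by Lemma 5(1). The weight falls by at least one.

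*Rule $gc$.* For reduction, drop the right premise. For expansion, type the value with $0$, using no premises.

*Rule $e$*, from $C'\langle x\rangle[x\gets v]$ to $C'\langle v\rangle[x\gets v]$. If $v$ is a variable, the two terms are $\equiv$-equivalent and Lemma 6 applies. Let $v$ be an abstraction. The context $C'$ binds neither $x$ nor a free variable of $v$, so the changes below do not affect its side conditions.

For expansion, let $M_1,\dots,M_r$ be the types given to the new copy of $v$. Let $M_0$ be the type of the copy in the substitution. Replace the first $r$ derivations by axioms $x:M_j$. Collect the premises of all $r+1$ abstraction rules in one rule concluding $v:M_0+\dots+M_r$. In $\mathcal B$, keep just one display premise if there are several. Neither the weight nor the environment grows, and totality is preserved.

For reduction, let $M_1,\dots,M_r$ be the types given to the replaced occurrence of $x$. Let $M_0$ be the sum of the types given to its other occurrences. The premises for $v$ provide at least $M_0+\dots+M_r$. Choose disjoint groups of premises providing $M_0,\dots,M_r$. Use the first group in the substitution and the others in place of the axioms.

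Such groups always exist in $\mathcal N$. In $\mathcal B$, an occurrence in function position has a single arrow as its type. So only $M_0$ can need the display premise, and the groups exist again. ∎

**Lemma 8.** Every quiet positive term, and every VSC term without $m$- or $e$-redexes, has a proper total derivation of weight $0$.

*Proof.* By Lemmas 1 and 6, it suffices to treat a quiet term. Induct on it, proving also that $\Gamma(x)$ contains an arrow only if $x$ occurs as an operator.

A variable gets the type $\star$. For $p[x\gets yz]$, take $\Gamma\vdash p:\star$ and use $y:\star\to\Gamma(x)$ and $z:\star$. For $p[x\gets\lambda y.q]$, quietness gives $\Gamma(x)=c\star$ for some $c$. Use $\max(c,1)$ display premises, each supplied by the induction hypothesis for $q$. ∎

## 5. Proof of Theorem B

This section uses system $\mathcal B$. Let $\|t\|$ be the least weight of a proper derivation of $t$, or $\infty$ if there is none. By Lemma 5, a finite minimum is attained by a lean derivation.

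### How often a position is typed

**Lemma 9.** $\#_C(\pi)\le1+w(\pi)$.

*Proof.* Induct on $C$. Only an abstraction rule can multiply the count. Suppose it has $r$ call premises, and hence at most $r+1$ premises $\pi_j$ in all. The count is then at most

$$\sum_j(1+w(\pi_j))\le1+r+\sum_jw(\pi_j)=1+w(\pi).\qquad∎$$

Call $C$ *linear* if $\#_C(\pi)=1$ for every VSC term $s$ and every lean proper derivation $\pi$ of $C\langle s\rangle$. If $C$ is linear and $O$ is open, then $C\langle O\rangle$ is linear.

The outermost strategy descends through three kinds of *frame*, changing $D$ to $D'$:

| Frame | Condition | $D'$ |
|---|---|---|
| F1: $\langle\cdot\rangle[x\gets yz]$ | $y\notin D$ | $D$ |
| F2: $\langle\cdot\rangle[x\gets\lambda y.q]$ | none | $D\cup\{x\}$ |
| F3: $p[x\gets\lambda y.\langle\cdot\rangle]$ | $p$ is $(D\cup\{x\})$-normal and $x\in\mathrm{fv}(p)$ | $D$ |

**Lemma 10.** External contexts are linear. So is every composition of frames that starts with $D=\emptyset$.

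*Proof.* By induction, a rigid term typed in a neutral environment has a neutral type.

Now prove by mutual induction that a lean derivation with neutral environment types the hole exactly once, for $X\langle s\rangle$ at type $\star$ and for $R\langle s\rangle$ at any type.

* For $\lambda x.X$, leanness leaves exactly one premise, a display premise, and it is proper.
* For $rX$, the arrow of $r$ is neutral, so the argument has type $\star$.
* For $X[x\gets r]$ and $R[x\gets r]$, the type of $r$ is neutral. Hence the left premise has a neutral environment.
* In the remaining cases the induction hypothesis applies directly.

For frames, call a derivation *$D$-proper* if it is lean, has type $\star$, and gives neutral types to all variables outside $D$. Such derivations have two properties.

* **(α)** For $s[x\gets yz]$ with $y\notin D$, the arrow of $y$ is neutral. So the argument has type $\star$, the application has a neutral type, and the left premise is $D$-proper.
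* **(β)** For $s[x\gets\lambda y.s']$, the left premise is $(D\cup\{x\})$-proper. If it gives $x$ the type $\star$, then the abstraction has exactly one premise, and that premise is $D$-proper.

We claim that a $D$-proper derivation of a $D$-normal term gives type $\star$ to each of its free variables in $D$. Induct on the term. A variable is immediate. For a call, use (α) and $\star+\star=\star$. For $p[x\gets\lambda y.q]$, normality gives $x\in\mathrm{fv}(p)$. The induction hypothesis for $p$ gives $x$ the type $\star$, so by (β) the induction hypothesis also applies to $q$. This proves the claim.

Thus a $D$-proper derivation types the contents of a frame exactly once, by a $D'$-proper derivation. This follows from (α) for F1, from (β) for F2, and from the claim and (β) for F3. ∎

### The upper bound

Apply Lemmas 6–9 to lean derivations of minimum weight. This gives four laws.

* **(L1)** $\|\cdot\|$ is invariant under $\equiv$ and vanishes on the normal forms of both calculi.
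* **(L2)** If $t\to t'$ is an $e$- or $gc$-step, then $\|t\|\le\|t'\|$. Equality holds for $e_+$- and $gc_+$-steps.
* **(L3)** If $t\to_mt'$ in a linear context, then $\|t\|=\|t'\|+1$.
* **(L4)** If $t\to_mt'$ in any context, then $\|t\|+1\le2(\|t'\|+1)$.

**Proposition 11.** $\mathrm{out}(t)=\|t\|$ for every VSC term $t$.

*Proof.* By (L1), $\|t\|=\|[\![t]\!]\|$. By Lemmas 1 and 10, an outermost $m_+$-step is an $m$-step in a linear context followed by $\equiv$. It therefore lowers a finite value of $\|\cdot\|$ by exactly one, and preserves an infinite value. The other positive steps preserve $\|\cdot\|$.

A finite run ends at value $0$, which gives the equality. An infinite run has infinitely many $m_+$-steps, which forces $\|t\|=\infty$. ∎

Now read a normalizing VSC reduction backwards. The quantity $\|\cdot\|+1$ starts at $1$. An external $m$-step adds one, another $m$-step at most doubles it, and the remaining steps do not increase it. Hence $\mathrm{out}(t)+1\le(a+1)2^b$.

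### Sharpness

For $s$ with $\mathrm{fv}(s)\subseteq\{z\}$, put

$$\Phi_a(s)=\big(z\,f\,\underbrace{(fz)\cdots(fz)}_{a}\big)[f\gets\lambda x.s].$$

Suppose that $s$ reduces with $b$ $m$-steps to a normal term $s'$ that is not an answer. Perform those steps inside the definition of $f$, where they are non-external. Then fully substitute $f$ and contract the $a$ external redexes. After garbage collection, we reach $z\,(\lambda x.s')\,s'\cdots s'$, which is normal and not an answer.

Put $u_0=z$ and $u_{b+1}=\Phi_1(u_b)$. By induction, $\Phi_a(u_b)$ normalizes with $a$ external and $b$ non-external $m$-steps.

In a proper derivation of $\Phi_a(s)$, the leading $z$ has a neutral type. So all its $a+1$ arguments have type $\star$. The abstraction $\lambda x.s$ therefore has a display premise and at least $a$ call premises whose types contain $\star$. By Lemma 5, each of these $a+1$ premises has weight at least $\|s\|$. Thus

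$$\|\Phi_a(s)\|+1\ge(a+1)(\|s\|+1).$$

Together with the upper bound, this gives $\mathrm{out}(\Phi_a(u_b))=(a+1)2^b-1$.

### Sizes

Let $K=|[\![t]\!]|=O(|t|)$. Call a term *small* if all its abstractions have size at most $K$. Inductively, call a term *$D$-good* if it is small, or $D$-normal, or a frame around a $D'$-good term. In the case of F2, we require the frame's abstraction to have size at most $K$.

Assume that the definitions of the variables in $D$ have size at most $K$. We show by induction that the step selected in a $D$-good term preserves goodness, and copies nothing of size greater than $K$.

If the strategy opens or fires the root binding, the term must be small, and so is its reduct. If it collects the root binding, the reduct is $D$-normal.

Otherwise it descends through a frame. If the term is small, or is good by that same frame, the induction hypothesis applies. The only other possibility is that the term is good by F2 and the strategy descends through F3. The body it enters is then small, so the induction hypothesis applies again.

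Hence each $e_+$-step adds at most $K$ to the size. It is immediately followed by an $m_+$-step, and both $m_+$ and $gc_+$ decrease the size. The bounds on size and length follow, and Theorem B is proved. ∎

## 6. Proof of Theorem A

This section uses system $\mathcal N$.

### Part 1: strong normalization

We use the standard facts about Tait's saturated sets [11, §4.3]. Let $\mathrm{SN}$ be the set of strongly normalizing pure λ-terms. A subset of $\mathrm{SN}$ is *saturated* if

* it contains $x\vec W$ whenever all of $\vec W$ are in $\mathrm{SN}$, and
* it contains $(\lambda x.P)W\vec W$ whenever it contains $P\{x\gets W\}\vec W$ and $W\in\mathrm{SN}$.

The set $\mathrm{SN}$ is saturated. Saturated sets are closed under intersection and under $A\Rightarrow B=\{P: PW\in B\text{ for all }W\in A\}$.

**Lemma 12.** A term with a total derivation has no infinite VSC reduction.

*Proof.* For $M=\sum_i(M_i\to N_i)+c\star$, define the saturated set

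$$\mathcal R(M)=\mathrm{SN}\cap\bigcap_i\Big(\mathcal R(M_i)\Rightarrow\big((\mathcal R(N_i)\Rightarrow\mathrm{SN})\Rightarrow\mathrm{SN}\big)\Big).$$

If $M\le N$, then $\mathcal R(N)\subseteq\mathcal R(M)$. We prove the following by induction on a total derivation of $\Gamma\vdash t:M$.

> If $\theta(y)\in\mathcal R(\Gamma(y))$ for every variable $y$, and $P\,\theta[a\mapsto W]\in\mathrm{SN}$ for every $W\in\mathcal R(M)$, then $T(t,a.P)\theta\in\mathrm{SN}$.

*Variable.* This is immediate.

*Application.* Let the function have type $M_1\to N$, with $M\le N$. Then $(\lambda a.P)\theta\in\mathcal R(N)\Rightarrow\mathrm{SN}$. So $V\,W\,((\lambda a.P)\theta)\in\mathrm{SN}$ for all $V\in\mathcal R(M_1\to N)$ and $W\in\mathcal R(M_1)$. Apply the induction hypothesis to the argument and then to the function.

*Substitution $s[x\gets u]$, with $u:M_1$.* For $W\in\mathcal R(M_1)$, the induction hypothesis gives $T(s,a.P)\,\theta[x\mapsto W]\in\mathrm{SN}$. Prefixing "$W;$" preserves membership in $\mathrm{SN}$. Now apply the induction hypothesis to $u$.

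*Abstraction.* It suffices to show that $V=(\lambda x.s)^*\theta$ lies in $\mathcal R(M)$. For a call premise, take $W\in\mathcal R(M_i)$ and $Q\in\mathcal R(N_i)\Rightarrow\mathrm{SN}$. The induction hypothesis gives

$$T(s,b.kb)\,\theta[x\mapsto W,k\mapsto Q]\in\mathrm{SN}.$$

By saturation, $VWQ\in\mathrm{SN}$. So $V$ lies in the set for that arrow, and in particular in $\mathrm{SN}$. If there is no call premise, totality provides a display premise. The induction hypothesis with $x\mapsto x$ and $k\mapsto k$ then gives $V\in\mathrm{SN}$.

Taking $\theta$ to be the identity gives $t^\bullet\in\mathrm{SN}$. By Lemma 3, a reduction from $t$ has finitely many $m$-steps. By Lemma 2, it is finite. ∎

Suppose that $t$ has no infinite VSC reduction, or that $[\![t]\!]$ has no infinite positive reduction. Reduce that term as far as possible without using the garbage collection rule of its calculus. The result has a total derivation by Lemma 8. By Lemmas 1, 6 and 7(1), both $t$ and $[\![t]\!]$ have total derivations.

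By Lemma 12, neither has an infinite VSC reduction. Each positive step is a nonempty VSC reduction, so $[\![t]\!]$ has no infinite positive reduction either. This proves part 1.

### Part 2: weak normalization

If $t$ has a normal form, Theorem B shows that the outermost strategy terminates. It ends in a positive normal form.

Conversely, suppose that $[\![t]\!]$ has a positive normal form. By Lemmas 1 and 6–8, $t$ has a proper derivation. We show by induction on its weight that $t$ has a normal form. By Lemmas 2 and 7(2), we may assume that $t$ has no $e$- or $gc$-redex.

*Claim.* Let $s$ have no $e$- or $gc$-redex. Let a derivation of $\Gamma\vdash s:M$ have a neutral environment and type no $m$-redex. Assume that $\star\le M$ if $s$ is an answer. Then $s$ is normal, and $M$ is neutral if $s$ is not an answer.

Induct on $s$.

* A variable is immediate.
* An abstraction has a display premise, to which the induction hypothesis applies.
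* If $s=s_1s_2$, then $s_1$ is not an answer. So $s_1$ is normal and its arrow is neutral. Hence $M$ is neutral, and $s_2$ has type $\star$ and is normal.
* If $s=s_1[x\gets s_2]$, then $s_2$ is not an answer. So it is normal and has a neutral type. The environment of $s_1$ is therefore neutral, and the induction hypothesis applies to $s_1$.

By the claim, either $t$ is normal or its derivation types an $m$-redex. Contracting that redex lowers the weight, by Lemma 7(2). This proves part 2.

### Part 3: the results agree

The term $[\![s]\!]$ is quiet by Lemma 1. Lemmas 1 and 3 give

$$p^\bullet=_\beta[\![t]\!]^\bullet=_\beta t^\bullet=_\beta s^\bullet=_\beta[\![s]\!]^\bullet.$$

Lemma 4 concludes the proof of Theorem A. ∎

## 7. Proof of Theorem C

We use the following result on graphs that are now called depth-robust, and are familiar from pebbling lower bounds.

**Theorem (Erdős, Graham and Szemerédi [12]).** For every $r\ge2$ there is an acyclic digraph with $O(r)$ vertices and $O(r\log r)$ edges such that deleting any set of at most $r$ vertices leaves a directed path of length $r$.

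We attach a function to each vertex and run two phases in a forced order. The first phase is cheap only if many function bodies are evaluated in advance. Each body evaluated in advance doubles the cost of the second phase. The VSC avoids this conflict by keeping an evaluated and an unevaluated copy of each function.

### The term

Let $G$ be an acyclic digraph with vertices $1,\dots,n$ and $e$ edges. Number the vertices so that $j<i$ for every edge $i\to j$. Let $J_i$ list each successor of $i$ **twice**, and let $J_0=(1,\dots,n)$. For a list $J=(j_1,\dots,j_l)$, write

$$s\cdot J=s\,h_{j_1}\,z\,h_{j_2}\,z\cdots h_{j_l}\,z.$$

Write $\_$ for an unused variable and put $d_0=z$. Define

$$\begin{aligned}
H_i&=\lambda y.\ \big((g\,\iota)\cdot J_i\big)\,[\_\gets zg]\,[g\gets\lambda x.\,x[\_\gets y\,\iota]],\\
Y_i&=\lambda w.\ w\,h_i\,d_{i-1},\\
t_G&=\big((\iota\cdot J_0)\,d_n\,\iota\big)\,[d_n\gets Y_n]\cdots[d_1\gets Y_1]\,[h_n\gets H_n]\cdots[h_1\gets H_1]\,[\iota\gets\lambda x.x].
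\end{aligned}$$

The only free variable of $t_G$ is $z$.

### A short VSC reduction

**Lemma 13.** $t_G$ reduces to normal form with $7n+8e+1$ $m$-steps.

*Proof.* Let $I=\lambda x.x$, and call a normal term of the form $L\langle I\rangle$ *finished*. We count only $m$-steps, and use two computations.

* **(i)** If $s$ and $s'$ are finished, then $s\,(\lambda y.s')\,z$ reduces to a finished term in two steps.
* **(ii)** Consider the body of $H_i$, with $I$ for $\iota$ and abstractions with finished bodies for the $h_j$. Suppose that $g$ is defined by a normal term $\lambda x.L\langle x\rangle$, where $x$ does not occur in $L$. Fully substitute $g$, contract its application to $I$, and apply (i) repeatedly. This gives a finished term in $1+2|J_i|$ steps.

First fully substitute $\iota$. Then, for every $i$, copy the unevaluated $H_i$ to the occurrence of $h_i$ in $Y_i$. These are the decisive non-useful steps.

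For $i=1,\dots,n$ in turn, normalize the definition of $h_i$ by (ii) and fully substitute it. Since $\sum_{i\ge1}|J_i|=2e$, this takes $n+4e$ steps. Fully substitute the $d_i$, and call the resulting values $Y_i'$.

We claim that $Y_i'I$ reduces to a finished term in $\sum_{l=1}^i(4+2|J_l|)$ steps. Three steps expose the unevaluated body of $H_i$, with $g$ defined by $\lambda x.x[\_\gets Y_{i-1}'I]$, where $Y_0'=z$. If $i=1$, this definition is normal. If $i>1$, normalize it by the induction hypothesis and one $gc$-step. Then (ii) proves the claim.

The main term takes $2n$ steps for $I\cdot J_0$, by (i). It takes one step for the argument $Y_n'$, and $4n+4e$ steps for the last application, by the claim. The total is $7n+8e+1$. ∎

### Every positive reduction is long

The translation $[\![t_G]\!]$ keeps the displayed bindings. It replaces each remaining iterated application $a_0a_1\cdots a_l$ by a *chain* of calls

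$$x_l[x_l\gets x_{l-1}a_l]\cdots[x_1\gets a_0a_1].$$

The variables $\iota,h_i,d_i$ for $i\ge1$, and their definitions, are called *global*.

Fix any positive reduction of $[\![t_G]\!]$ to normal form. Give fresh names to the bound variables of each new copy, and otherwise retain names. A call then keeps its identity, through being opened, until it is fired or erased.

The calls created by opening a call $c$ are the *children* of $c$. Different children have disjoint sets of descendants. The *image* of a variable at a given time is obtained by applying the renamings performed so far. A variable is *resolved* when its image is a variable introduced by a definition. Such variables are never renamed, and the result of a call is renamed only when that call is fired.

A call is *outer* if it lies outside the global definitions. Outer calls stay outer, and their children are outer.

**Fact 1.** Only global definitions can be collected. An outer call whose operator is at some time a defined variable is eventually opened and fired.

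*Proof.* Every non-global definition is a copy of a definition of $g$, and comes with its adjacent call $[\_\gets zg]$. That call can never be opened, so the definition is never a $gc_+$-redex. Hence an outer call cannot be erased. If its operator is defined, or if it is opened, it cannot remain in the normal form. ∎

We now label some variables by global names. Each global name is its own label. In the chains for $(g\,\iota)\cdot J_i$ and $(\iota\cdot J_0)\,d_n$, label the result of a call with argument $a$ by $a$ if $a\ne z$, and by $\iota$ if $a=z$. These are the *labelled calls*. Copies inherit labels.

**Fact 2.** A labelled variable is renamed only to a variable with the same label. In particular, once it is resolved, its image is its label.

*Proof.* Induct on the reduction, maintaining also the following properties.

* A labelled call with a global argument has as operator a copy of $g$ or a variable labelled $\iota$. If it is opened, it holds a copy of the corresponding abstraction.
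* A labelled call with argument $z$ has an operator labelled by some $h_j$. If it is opened, it holds a copy of the abstraction of $h_j$.
* Every copy of an abstraction of $g$ or $\iota$, however reduced, has its parameter as head. Every copy of the abstraction of $h_j$, however reduced, has a head labelled $\iota$.

These properties hold initially. Opening preserves them, because the only labelled defined variables are the global names.

Firing a labelled call of the first kind renames its result to its argument, which is its label. Firing one of the second kind renames its result to a variable labelled $\iota$. No other renaming affects a labelled variable, so firing preserves the properties too. ∎

The final normal form contains no labelled call. Indeed, such a call would be unopened and its operator would not be defined. The operator would then be the result of another labelled call further out, and this ascent cannot continue forever.

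Let $c^*$ be the last call of the main chain. Its argument is $\iota$ and its operator is labelled $d_n$. It is outer, so it cannot be erased. It cannot remain in the normal form either, since its operator would then have to be $d_n$. Thus $c^*$ is opened, with operator $d_n$, at some time $\tau$. Put

$$S=\{i:\text{some step before }\tau\text{ takes place inside the global definition of }h_i\}.$$

If $i\notin S$, the definition of $h_i$ is unchanged before $\tau$, since its free variables are never renamed.

**Lemma 14 (first phase).** If $G-S$ has a path with $\ell$ vertices, then at least $2^{\ell-1}$ calls are fired.

*Proof.* Consider a chain whose calls start unopened and whose last result is resolved by time $\tau$. Its last call has been fired, and hence opened, so the preceding result was resolved. Repeating this argument, every call of the chain is opened and fired before $\tau$, and every result is resolved by $\tau$.

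We prove the following by induction on $\ell$.

> Let $c$ be an outer call that is opened with operator $h_i$ and whose result is resolved by $\tau$. If $G-S$ has a path with $\ell$ vertices starting at $i$, then $c$ and its descendants include at least $2^{\ell-1}$ fired calls.

The call $c$ is fired, which settles $\ell=1$. Let $\ell>1$, and let $j$ be the next vertex of the path.

Since $i\notin S$ and $c$ is opened before $\tau$, its opening creates an unopened copy of the chain for $(g\,\iota)\cdot J_i$. Once $c$ is fired, its result has the same image as the last result of this chain. So that last result is resolved by $\tau$, and the observation on chains applies.

Two calls of this chain have operators labelled $h_j$. By Fact 2, both are opened with operator $h_j$. The induction hypothesis applies to these two children of $c$ and gives $2\cdot2^{\ell-2}$ fired calls.

Finally, the operator of $c^*$ is resolved by $\tau$. So the observation also applies to the chain for $(\iota\cdot J_0)\,d_n$, which provides a suitable call $c$ for every $i$. ∎

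**Lemma 15 (second phase).** At least $2^{|S|-1}$ calls are fired.

*Proof.* The global definition of $h_i$ contains a call $y\,\iota$ inside $g$, where $y$ is the parameter of $h_i$. Initially, the only possible step inside this definition is the opening of $g\,\iota$. That step creates a second call $y\,\iota$.

Neither call can be opened there, because $y$ is never renamed in the global definition. By Fact 1, neither can be erased while that definition remains. So every copy of $h_i$ made after $\tau$ contains at least one such call, and at least two if $i\in S$.

We prove the following by induction on $i\ge1$.

> Let $c$ be an outer call opened at time $\tau$ or later, with operator $d_i$ and argument $\iota$. Then $c$ and its descendants include at least $2^{|S\cap\{2,\dots,i\}|}$ fired calls.

By Fact 1, $c$ is fired. This settles $i=1$. Let $i>1$.

The definitions of $d_i$ and $\iota$ never change. So opening $c$ creates the calls $[x_1\gets w\,h_i]$ and $c'=[x_2\gets x_1d_{i-1}]$. Firing $c$ renames $w$ to $\iota$. The first of these calls is then eventually opened and fired, which renames $x_1$ to $h_i$. Hence $c'$ is opened after $\tau$ with operator $h_i$, and is later fired.

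The children of $c'$ include the one or two calls $y\,\iota$ described above. They stay unopened until $c'$ is fired, which renames their operator to $d_{i-1}$. By Fact 1 they are subsequently opened. Applying the induction hypothesis to each of them proves the statement.

Taking $c=c^*$ proves the lemma. ∎

Now let $G$ be the graph of Erdős, Graham and Szemerédi for $r$, and put $t_r=t_G$. By Lemma 13, $t_r$ normalizes with $O(r\log r)$ $m$-steps.

Consider any positive normalization of $[\![t_r]\!]$, with its set $S$. If $|S|>r$, Lemma 15 gives at least $2^r$ $m_+$-steps. If $|S|\le r$, then $G-S$ has a path with at least $r$ vertices, and Lemma 14 gives at least $2^{r-1}$ $m_+$-steps. This proves Theorem C. ∎
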